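\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Expl}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Perf}{\operatorname{Perf}}
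\newcommand{\coh}{\operatorname{coh}}
\newcommand{\MF}{\operatorname{MF}}

\title{Derived McKay correspondence for $GL(3,\mathbf{C})$ and minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For every finite subgroup of $GL(3,\bC)$ and every minimal model of the quotient, we decompose the equivariant derived category into derived categories of points, affine lines and explicit surfaces, and one further component. This component is the derived category of the stack associated to the minimal model if that stack is smooth, and a weakly crepant categorical resolution of the stack in general. This strengthens a theorem of Kawamata, in which a maximal model is used.
\end{abstract}

\maketitle

\section{introduction}

We prove the derived McKay correspondence for $GL(3,\bC)$ with respect to minimal models:

\begin{Thm}\label{main}
Let $G\subset GL(3,\bC)$ be a finite subgroup and $X=\bC^3/G$. Let $Y\to X$ be any {\em minimal model}, i.e., a projective birational morphism from a variety with $\bQ$-factorial terminal singularities such that $K_Y$ is relatively nef. Let $\tilde Y$ be its canonical covering stack. Let $V_1,\dots,V_m$ represent the $G$-orbits of planes in $\bC^3$ whose inertia subgroups $I_j$ are non-trivial, and let $G_j$ be the group induced on $V_j$ by its stabilizer. Then there is a semi-orthogonal decomposition
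\[
D^b(\coh([\bC^3/G]))\cong\langle D^b(\coh(Z_1)),\dots,D^b(\coh(Z_l)),\cD\rangle,
\]
and the following hold:
\begin{enumerate}
\item Each $Z_i$ is a point, the affine line, or the minimal resolution of some $V_j/G_j$. For each $j$, the last occurs exactly $|I_j|-1$ times.
\item If $Y$ has only quotient singularities, then $\cD\cong D^b(\coh(\tilde Y))$.
\item In general $\cD$ is a weakly crepant categorical resolution of $\tilde Y$: there are a functor $\pi_*:\cD\to D^b(\coh(\tilde Y))$ and a fully faithful functor $\pi^*:\Perf(\tilde Y)\to\cD$ which is both left and right adjoint to $\pi_*$.
\item Every singularity of $Y$ is a cyclic quotient of $\bC^3$ or of a hypersurface $xy+z^a+w^b=0$ with $2\le a,b\le5$.
\end{enumerate}
\end{Thm}

Kawamata \cite{GL3} proved a decomposition of this shape whose last term comes from one particular {\em maximal} $\bQ$-factorial terminalization, and whose curves $Z_i$ are smooth, rational and affine. He expected that a minimal model should also give a component (\cite[\S5]{GL3}). Theorem~\ref{main} provides this component and determines its complement. Decompositions ending with a minimal model are known for $GL(2,\bC)$ (\cite{IU}, \cite{toricIII}), for abelian groups (\cite{toricIII}), for $SL(3,\bC)$ (\cite{BKR}, \cite{Bridgeland}), and for some reflection groups (\cite{PV}, \cite{IN}).

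The hypersurface points in (4) do occur, already for a group of order $18$ (Example~\ref{ex}). When they do, $D^b(\coh(\tilde Y))$ cannot be embedded in the equivariant derived category, so the hypothesis of (2) is necessary. The minimal model in that example is also a maximal $\bQ$-factorial terminalization. Hence the theorem of \cite{GL3} does not extend to all maximal $\bQ$-factorial terminalizations. We do not prove that $\cD$ is indecomposable, or that it is unique when $\tilde Y$ is singular.

Sections 2--4 describe the birational maps along which we can follow derived categories. In Sections 5--8 we connect $[\bC^3/G]$ to a minimal model by such maps, according to the type of $G$.

\section{reductions}

The DK-hypothesis (\cite{DK}) predicts a semi-orthogonal decomposition (SOD) whenever the canonical divisor decreases. We need a formulation which allows singular stacks.

We write $D(\cY)=D^b(\coh(\cY))$. All functors are derived and are given on dg enhancements. In an SOD there are no morphisms from right to left. We put $V=\bC^3$, with coordinates $u_1,u_2,u_3$.

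A {\em reflection} is a non-trivial element of finite order which fixes a hyperplane, called its {\em mirror}. A group without reflections is {\em small}. An element $g$ with eigenvalues $\exp(2\pi ia_k)$, $0\le a_k<1$, has {\em type} $(a_1,a_2,a_3)$ and {\em age} $\sum a_k$. Let $v_g$ be the monomial valuation with these weights. Every exceptional divisor with log discrepancy at most $1$ over a quotient, taken with its branch divisor, is some $v_g$, and its log discrepancy is the age of $g$ (\cite{Reid}, \cite{IR}).

A {\em model} is a separated Deligne-Mumford stack of dimension $3$ with trivial generic stabilizer, quasi-projective coarse space $Y$, and at worst isolated hypersurface singularities. It is determined by $Y$ and the branch divisor $B$, and its canonical divisor is $K_Y+B$. If $B=0$, we denote it by $\tilde Y$. For terminal $Y$ this is the canonical covering stack. We use the same words for smooth stacks of dimension $2$.

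\begin{Defn}
A {\em reduction} from a model $\cY$ to a model $\cY'$ consists of an SOD $D(\cY)=\langle\cA_1,\dots,\cA_l,\cB\rangle$ and a functor $\pi_*:\cB\to D(\cY')$ such that:
\begin{itemize}
\item $\cA_i\subset\Perf(\cY)$, and $\cA_i\cong D(Z_i)$ for smooth varieties $Z_i$ of lower dimension, called the {\em centers}.
\item Every $P\in\Perf(\cY')$ is the image of an object $\pi^*P\in\cB$ for which $\pi_*$ induces bijections $\Hom(\pi^*P,b)\cong\Hom(P,\pi_*b)$ and $\Hom(b,\pi^*P)\cong\Hom(\pi_*b,P)$ for all $b\in\cB$.
\end{itemize}
The reduction is {\em regular} if $\pi_*$ is an equivalence.
\end{Defn}

The second condition makes $\pi^*$ a fully faithful functor. It is the weak crepancy of Kuznetsov \cite{Kuz}.

\begin{Lem}\label{formal}
(1) Reductions can be composed, and a composition of regular reductions is regular.

(2) Let $\cY\to Z\leftarrow\cY'$ be proper morphisms to a variety, identified outside a closed subset $S\subset Z$. Let $U\to Z$ be \'etale and an isomorphism over $S$. Suppose given a reduction over $U$ whose $\cA_i$ are supported over $S$ and whose $\pi_*$ commutes with restriction to $U\setminus S$. Then it extends to a reduction over $Z$, which is regular if the given one is.
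\end{Lem}

\begin{proof}
(1) An object $P\in D(\cY)$ is perfect if and only if, for every $F\in D(\cY)$, we have $\Hom(P,F[i])=0$ for $i\gg0$. Hence $\pi^*$ takes values in $\Perf(\cY)$. Let $D(\cY')=\langle\cA',\cB'\rangle$ and $\pi'_*$ be a second reduction. The composition of $\pi_*$ with the projection to $\cA'$ is left adjoint to $\pi^*|_{\cA'}$. Thus $\cB=\langle\pi^*\cA',\pi_*^{-1}(\cB')\rangle$, and we take $\pi'_*\pi_*$ on the last term.

(2) By Nisnevich descent, $D(\cY)$ is the fiber product of $D(\cY_U)$ and $D(\cY_{Z\setminus S})$ over $D(\cY_{U\setminus S})$, and likewise for $\cY'$. Define $\cB$ by replacing $D(\cY_U)$ with its last component. Then $\pi_*$ and the objects $\pi^*P$ glue. The bijections follow because the morphism complexes are also fiber products.
\end{proof}

\section{known results}

The theorem of Bridgeland, King and Reid is used in the following relative form.

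\begin{Thm}[\cite{BKR}; see \cite{CT}, \cite{IU} for the gluing]\label{BKR}
Let $\cY$ be a smooth model, and let $\cY\to\cS$ be a morphism to a Deligne-Mumford stack which is \'etale locally on $\cS$ of the form $[U/H]\to U/H$, where the finite group $H$ preserves a volume form. Then the schemes $H\text{-}\mathrm{Hilb}(U)$ glue to a smooth model $\cY'$, projective and crepant over $\cS$, and the universal family gives $D(\cY')\cong D(\cY)$.
\end{Thm}

\begin{Thm}[\cite{IU}, \cite{BLS}]\label{root}
If $\cY$ is the root stack of order $e$ along a smooth divisor $\cE$ on a smooth Deligne-Mumford stack $\cY'$, then $D(\cY)$ has an SOD consisting of $e-1$ copies of $D(\cE)$ followed by $D(\cY')$.
\end{Thm}

\begin{Thm}[\cite{Kollar}, \cite{Bridgeland}, \cite{Chen}, {\cite[Theorem 6.5]{DK}}, \cite{AC}]\label{flop}
Any two minimal models over a given threefold are connected by flops and have the same analytic singularities. A flop induces an equivalence between the derived categories of the canonical covering stacks. In the Gorenstein case its kernel is the structure sheaf of the fiber product.
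\end{Thm}

A {\em wall} is a quotient stack $\fT$ of a smooth quasi-projective variety by a reductive group, together with a line bundle, of the following kind. It has a good moduli space, over which it is \'etale locally either Deligne-Mumford or of the form $[\bA^n/\Gamma]$. Here $\Gamma$ acts linearly, and its identity component is $\Gm$, acting with positive weight on the line bundle. Let $\fF\subset\fT$ be the fixed locus of $\Gm$. Let $\fT^-$ (resp.\ $\fT^+$) be obtained by deleting the locus where all coordinates of positive (resp.\ negative) weight vanish. The sum $\nu$ of the weights is locally constant on $\fF$.

\begin{Thm}[\cite{BFK}, \cite{HL}]\label{wall}
Assume that $\nu\ge0$. Then $D(\fT^-)$ has an SOD consisting of $\nu$ weight summands of the derived category of each component of $\fF$, followed by $D(\fT^+)$. The former are embedded by pull-back to, and direct image from, the locus where the coordinates of negative weight vanish. The embedding of the latter is the identity over $\fT^-\cap\fT^+$. The same holds for the categories $\MF$ of graded matrix factorizations of a function on $\fT$.
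\end{Thm}

\begin{Thm}[Kn\"orrer periodicity, \cite{Hirano}]\label{Kn}
Let $f\ne0$ be a section of a line bundle on a smooth connected quotient stack $\mathcal T$, and let $p$ be the fiber coordinate on the total space $\mathcal V$ of the dual bundle. Then $D(\{f=0\})\cong\MF(\mathcal V,pf)$, where the grading scales $p$. Restrictions of objects of $D(\mathcal T)$ correspond to direct images from the zero section.
\end{Thm}

We call an ordinary double point a {\em node}.

\begin{Thm}[\cite{Mori}, \cite{Reid}]\label{Mori}
A terminal toric threefold singularity is a node or is of type $\frac1r(a,-a,1)$. If the canonical cover $\{\varphi=0\}\subset\bC^4$ of a terminal point of index $r$ is singular, then $\varphi$ is invariant under $\mu_r$, except for the type $cAx/4$. For that type $r=4$, $\varphi$ has weight $2$, and the cover is not a node.
\end{Thm}

We also use Orlov's formulas for blow-ups and projective bundles \cite{Orlov}, and the descent of an SOD which is invariant under a finite group \cite{Elagin}. For the finite subgroups of $GL(3,\bC)$ and their invariants we refer to \cite{ST} and \cite{YY}.

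\section{elementary steps}

\begin{Lem}\label{curve}
Let $\mathcal F$ be a smooth separated Deligne-Mumford quotient stack of dimension at most $1$. Every orthogonal summand of $D(\mathcal F)$ has an SOD into derived categories of smooth curves and points.
\end{Lem}

\begin{proof}
A generating vector bundle identifies $\coh(\mathcal F)$ with the category of modules over a product of matrix algebras and hereditary orders over smooth curves. By Tsen's theorem and \cite{CI}, such an order is Morita equivalent to a root stack of a curve. Apply Theorem~\ref{root}.
\end{proof}

The lemma applies to the weight summands in Theorem~\ref{wall} when at most one weight is zero. We take for $\mathcal F$ the $\Gm$-torsor over $\fF$ defined by the line bundle.

Let $\cY^-\dashrightarrow\cY^+$ be a flip, flop, divisorial contraction or divisorial extraction between models of dimension $n$, over a variety $Z$. We call it a {\em linear step} if it is \'etale locally of the form $[\bA^{n+1}/\Gamma]^-\dashrightarrow[\bA^{n+1}/\Gamma]^+$ near every point of $Z$ over which it is not an isomorphism. Extremal toric steps between simplicial fans are linear, also after division by a finite group. So is the extraction of a valuation which is given, near each point of its center, by a single central element of the stabilizer.

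\begin{Prop}\label{linear}
A linear step which does not increase the canonical divisor gives a regular reduction with centers of dimension at most $1$.
\end{Prop}

\begin{proof}
By Lemma~\ref{formal} we may shrink $Z$ so that both models are smooth. Choose a side on which all the divisors appear, and a relatively ample Cartier divisor $H$ on its coarse space. Locally $H$ is given by a character $\chi$ of $\Gamma$, and $\operatorname{Spec}_Z\bigoplus_{k\in\bZ}\cO(kH)$ is $\bA^{n+1}/\ker\chi$. The branch divisor of this quotient is determined by that of the chosen side. Hence the stacks $[\bA^{n+1}/\ker\chi]$ glue to a smooth stack $\mathcal M$ with a $\Gm$-action. Then $[\mathcal M/\Gm]$, which is a quotient of the frame bundle of $\mathcal M$, is a wall. The hypothesis means that $\nu\ge0$.
\end{proof}

Flips of the next kind were studied by Brown \cite{Brown}. The use of a partial compactification of a Landau-Ginzburg model as a crepant categorical resolution is due to Favero and Kelly \cite{FK}.

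\begin{Prop}\label{hyper}
Let $\fT$ be a wall with charts $[\bA^5/\Gamma]$ in which at most one weight is zero. Let $f$ be a section of a line bundle whose weight $e$ satisfies $0<e<\nu$. Assume that $\cY^\pm=\{f=0\}\cap\fT^\pm$ are models. Then there is a reduction from $\cY^-$ to $\cY^+$ with centers of dimension at most $1$.

There is a regular one if $\{f=0\}$ is singular only at finitely many points of $\fF$, at which $\Gamma$ is diagonal and $f=x_1x_2+z_1z_2+w^b$.
\end{Prop}

\begin{proof}
The total space $\fV$ of the dual bundle is a wall, on which $p$ has weight $-e$. Its side $\fV^-$ is the total space over $\fT^-$. Theorems~\ref{wall} and \ref{Kn} give
\[
D(\cY^-)=\langle\cA,\cB\rangle,\qquad\cB=\MF(\fV^+,pf).
\]
The category $\cA$ is decomposed by Lemma~\ref{curve}. It is generated by direct images from $\{p=0\}$, so its objects are perfect.

The total space over $\fT^+$ is open in $\fV^+$, and restriction to it defines $\pi_*:\cB\to D(\cY^+)$. The zero section $\fT^+$ is closed in $\fV^+$ and lies in this open substack. Hence $\pi_*$ is bijective on morphisms from, and to, direct images from $\fT^+$. The same holds for the thick subcategory generated by these objects. Since $\cB$ is idempotent complete, this subcategory is mapped onto $\Perf(\cY^+)$. This proves the first assertion.

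Under the last hypothesis, the critical locus of $pf$ on $\fV^+$ is the disjoint union of $\cY^+$ and the part of $\{p\ne0\}$ over the singular points. So $\cB$ is the orthogonal sum of $D(\cY^+)$ and the categories of $\Gamma$-equivariant factorizations of $x_1x_2+z_1z_2+w^b$. By Kn\"orrer periodicity we may replace this polynomial by $w^b$. We then get finite sums of derived categories of quivers of type $A_{b-1}$, which have full exceptional collections.
\end{proof}

We identify a ray of a fan with its primitive vector. Two-dimensional cones are called {\em edges}, and the two-dimensional faces of a maximal cone are its {\em sides}.

\begin{Prop}\label{axes}
Let $h:Y^-\to Y^+$ be a projective toric morphism of terminal threefolds, equivariant under a finite group $W$, whose exceptional rays are of the form $y+y'$ for edges $\langle y,y'\rangle$ of $Y^+$. Assume that every maximal cone which is subdivided is one of the following:
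\begin{enumerate}
\item[(a)] a smooth cone, star subdivided at one exceptional ray;
\item[(b)] the cone of a node, star subdivided at one exceptional ray;
\item[(c)] a smooth cone $\langle y_1,y_2,y_3\rangle$, divided into $\langle y_2+y_3,y_3+y_1,y_1+y_2\rangle$ and three other cones.
\end{enumerate}
Then there is a reduction from $[\tilde Y^-/W]$ to $[\tilde Y^+/W]$ with centers of dimension at most $1$. It is regular if (b) does not occur.
\end{Prop}

\begin{proof}
The construction will be $W$-invariant, so we omit $W$. Let $D_k$ be the exceptional divisors, $\ell_k$ their images, and $D=\sum D_k$. Since $Y^+$ is Gorenstein along the $\ell_k$, $h$ lifts to the stacks, with relative canonical sheaf $\cO(D)$.

The morphism $D_k\to\ell_k$ is flat. A fiber is $\bP^1$ or a union of two stacks $\bP(1,2)$ meeting at their stacky points, and $\cO(D_k)$ restricts to $\cO(-1)$ on each component. Thus $h_*\cO_{D_k}=\cO_{\ell_k}$ and $h_*\cO_{D_k}(D_k)=0$. As in \cite{Orlov}, pull-back to $D_k$, twisted by $\cO(D_k)$, embeds $D(\ell_k)$ as an admissible subcategory $\cA_k$.

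Consider a cone (c), and let $\{i,j,k\}=\{1,2,3\}$. On $C_k=D_i\cap D_j\cong\bP(1,2)$, the divisors $D_i,D_j,D_k$ restrict to $\cO(-1),\cO(-1),\cO(1)$. The sheaves $\cO(-1)$ and $\cO(-2)$ are acyclic. Hence $\cA_i$ and $\cA_j$ are mutually orthogonal. Let $C=\bigcup C_k$, let $Q$ be its triple point, and put $\cE=\cO_C(D)$. The sequence $0\to\cO_C\to\bigoplus\cO_{C_k}\to\cO_Q^{\oplus2}\to0$ shows that $\cE$ and the $\cE(-D_k)$ are acyclic. So $\cE$ is right orthogonal to $\cO$, $\cO(D_k)$ and $\cA_k$. From
\begin{equation}\label{seq}
0\to\bigoplus\cO_{D_k}(D_k)\to\cO_D(D)\to\cE\to0
\end{equation}
we get $R\Hom(\cE,\cE)=R\Hom(\cO(D),\cE)=\bC$.

Let $\cA$ be generated by the objects $\cE$ and the $\cA_k$, and let $\cB$ be its left orthogonal. Let $P$ be perfect. Since $h_*\cA=0$, we have $h^*P\in\cB$. The cone of $h^*P\to h^!P=h^*P\otimes\cO(D)$ lies in $\cA$ by \eqref{seq}. Therefore $h_*|_{\cB}$ is a reduction, as in \cite{Kuz}.

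It is regular if $\cO$ and $\cA$ generate the whole category locally over $Y^+$. In case (a) this is Orlov's theorem. In case (c), let $\mathcal G$ be the thick subcategory generated by the line bundles of $0,D_1,D_2,D_3,D$. The divisor $Y_k$ of the ray $y_k$ is linearly equivalent to $D_k-D$, and $Y_i\cap Y_j=Y_k\cap D_k=\emptyset$. The Koszul complexes of these pairs relate the following quadruples:
\[
(D,D_i,D_j,-D_k),\qquad(D_i,-D_k,-D_j,-D),\qquad(-D_k,-D,0,D_k-D).
\]
So $\mathcal G$ contains the line bundles of $-D$ and $D_k-D$, and is stable under tensoring with $\cO(-D)$. This bundle is relatively ample and has non-trivial character at $Q$. Hence $\mathcal G$ is the whole category.
\end{proof}

The next lemma is a variant of the construction in \cite{GL3} which involves no choices.

\begin{Lem}\label{term}
Let $\cY$ be a smooth model, and let $\cY\to\cS$ be a morphism to a Deligne-Mumford stack which is \'etale locally $[U/J]\to U/J$ with $J$ finite. Then there is a representable projective birational morphism $\cS'\to\cS$ such that $\cS'$ has terminal quotient singularities, $K_{\cS'}\le K_{\cY}$, and $\cY$ has a regular reduction to the canonical covering stack of $\cS'$. Nothing is changed where $U/J$ is terminal and has no branch divisor. The construction commutes with \'etale base change and with products with $\bA^1$.
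\end{Lem}

\begin{proof}
Apply Theorem~\ref{BKR} to the subgroups of the local groups $J$ which have determinant $1$. The new local groups act faithfully on a volume form, so they are cyclic. Consider the exceptional valuations of log discrepancy $a\le1$ with respect to this model. Those through a given point are monomial in eigen-coordinates and have distinct values of $a$. Two branch divisors through a point have coprime orders.

Remove the roots by Theorem~\ref{root}, one order at a time. Then go through the values $a$ in increasing order, and extract those valuations whose log discrepancy on the current model is still at most $1$. These steps are linear, because valuations with the same $a$ have disjoint centers. Log discrepancies never decrease, so the result is terminal.

It remains to decompose $D(\cE)$ for the divisors $\cE$ in Theorem~\ref{root}. In dimension $2$ we use Lemma~\ref{curve}. In dimension $3$, the generic stabilizer of $\cE$ acts faithfully on the normal bundle. So $D(\cE)$ is a sum of copies of the derived category of a $2$-dimensional model, one for each character of this stabilizer. By the $2$-dimensional case, each copy decomposes into curves, points, and one resolution of the coarse space of $\cE$.
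\end{proof}

\section{reflections}

\begin{Prop}\label{refl}
There is a regular reduction from $[V/G]$ to $[V'/G']$, where $G'\subset GL(V')$ is small and $V'/G'=X$.
\end{Prop}

\begin{proof}
Let $R$ be the subgroup generated by reflections. By the Chevalley-Shephard-Todd theorem and induction on $|G|$, it suffices to reach $[(V/R')/(G/R')]$ for some normal reflection subgroup $R'\ne1$. We shall use the following fact.

\smallskip
$(*)$ {\em Let $\cY\to\cS$ be a morphism of smooth models which is locally $[\bC^2/J]\times\bA^1\to(\bC^2/J)\times\bA^1$. Then $\cY$ has a regular reduction to $\cS$.}
\smallskip

Indeed, the morphism $\cS'\to\cS$ of Lemma~\ref{term} is locally the product of $\bA^1$ with a birational morphism of smooth surfaces. It is factorized by repeatedly blowing up the smooth curve over which it is not an isomorphism.

{\em Case 1}. Suppose that the inertia groups of some $G$-orbit of mirrors commute. We may take these mirrors to be $u_1=0,\dots,u_k=0$, and their inertia groups generate $R'=\mu_e^k$. For $\chi\in\{1,\dots,e\}^k$, let $V_\chi$ be defined by the $u_i$ with $\chi_i<e$. By the exterior product of the decompositions in Theorem~\ref{root}, $D([V/R'])$ is decomposed into the categories $D(V_\chi/R')$ generated by the sheaves $u^\chi\cO_{V_\chi}$. Morphisms exist only in the direction of the product order on the $\chi$. Hence the components with the same $\sum\chi_i$ are mutually orthogonal, and their sums form a $G$-invariant SOD. It descends to an SOD into derived categories of quotient stacks of the $V_\chi/R'$. Those of lower dimension are decomposed as in Lemmas~\ref{curve} and \ref{term}.

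In the remaining cases $R$ has no factor of rank $1$. If $R$ has rank $2$, we use $(*)$. Otherwise $R$ is $G(m,m,3)$ or one of $G_{23},\dots,G_{27}$ by \cite{ST}, since $G(m,p,3)$ with $p<m$ falls under Case 1.

{\em Case 2}. Suppose that the center of $R$ has order $c\ge3$. This holds for $G_{25}$, $G_{26}$, $G_{27}$, and for $G(m,m,3)$ with $3\mid m$. Extract the valuation of the scalar of age $3/c$. The quotient $Y_1=\mathrm{Bl}_0V/R$ is a weighted blow-up of $V/R$. Every mirror now contains the fiber direction over $\bP^2$, so $(*)$ leads to $[\tilde Y_1/(G/R)]$. The blow-down to $V/R$ is a linear step which decreases $K$.

{\em Case 3}. Let $R=G(m,m,3)=A\rtimes S_3$ with $3\nmid m$ and $m\ge2$. Then $A$ is the second derived subgroup of $R$. So $G$ is monomial, and $G/R$ acts diagonally on the basic invariants
\[
u_1^m+u_2^m+u_3^m,\qquad u_1^mu_2^m+u_2^mu_3^m+u_3^mu_1^m,\qquad u_1u_2u_3.
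\]
Put $Y_1=A\text{-}\mathrm{Hilb}(V)/S_3$. A reflection group isomorphic to a subgroup of $S_3$ has rank at most $2$. Hence Theorem~\ref{BKR} and $(*)$ lead to $[\tilde Y_1/(G/R)]$. The initial forms of the basic invariants are algebraically independent for every weight. Thus the exceptional divisors of $Y_1\to V/R$ are monomial valuations, and this projective morphism is toric. The toric MMP over the smooth variety $V/R$ ends with $V/R$ and consists of linear steps.

{\em Case 4}. Let $R=H\times\{\pm1\}$ be $G_{23}$ or $G_{24}$, where $H\subset SL(V)$. Then $G$ is generated by $H$ and scalars, and $V/H=\{u^2=\delta(f_1,f_2,f_3)\}$ for the basic invariants $f_i$ of $R$. We blow up $V/R$, following \cite{Roan} and \cite{IN} for $G_{23}$; compare \cite{Mar} for $G_{24}$. Along its singular curves, $\{\delta=0\}$ has transversal singularities $y^2=x^k$, with $k=2,3,5$ for $G_{23}$ and $k=3,4$ for $G_{24}$.

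For $G_{23}$ the degrees are $2,6,10$. The singular curves come from real lines, so $f_1$ maps each of them isomorphically onto $\bA^1$. For $G_{24}$ the degrees are $4,6,14$, and $\delta$ has degree $42$ and contains $f_3^3$. We first take the blow-up with weights $(1,1,2)$. The order of $\delta$ is $6$, so it is crepant for the boundary $\frac12\{\delta=0\}$. The singular curves come from points of $\bP^2$ with non-cyclic stabilizers, which cannot lie on the smooth curves $f_1=0$ and $f_2=0$. They are therefore of the form $(at^2,bt^3,ct^7)$ with $ab\ne0$. Their strict transforms lie in the smooth chart $(f_1,f_2/f_1,f_3/f_1^2)$, and $f_2/f_1$ maps them isomorphically onto $\bA^1$.

In both cases we now blow up the double curves of the boundary successively. Each of them is isomorphic to $\bA^1$. We obtain $Y_1\to V/R$ with four crepant exceptional divisors. The group $H$ has exactly four conjugacy classes of age $1$. So the double cover $Y_2$ of $Y_1$ contains all the crepant divisors of $V/H$, and each is the full inverse image of a divisor of $Y_1$. Thus $Y_2$ is a minimal model of $V/H$. By Theorem~\ref{flop} it is smooth and is connected to $H\text{-}\mathrm{Hilb}(V)$ by flops. The flops and their kernels are equivariant under scalars, hence $D([V/G])\cong D([Y_2/(G/H)])$. We apply $(*)$ to reach $[\tilde Y_1/(G/R)]$, and blow down by linear steps.
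\end{proof}

We call a small group $G$ {\em good} if there are a minimal model $Y$ satisfying (4) of Theorem~\ref{main} and a reduction from $[V/G]$ to $\tilde Y$ which is regular when $\tilde Y$ is smooth. We shall prove that all small groups are good.

It is enough to reach $\tilde Y_1$, where $Y_1$ is $\bQ$-factorial and canonical, $K_{Y_1}$ is nef over $X$, and the singular points of $\tilde Y_1$ lie over terminal points as in (4). Indeed, Lemma~\ref{term}, applied away from these points, is then crepant and gives a minimal model.

\section{monomial groups}

\begin{Prop}\label{mono}
A small group which permutes the coordinate axes is good.
\end{Prop}

Let $A\subset G$ be the diagonal subgroup and $W=G/A\subset S_3$. The toric variety $V/A$ is given by the cone $\Sigma=\bR_{\ge0}^3$ and a lattice $N$ containing the standard basis $e_1,e_2,e_3$. We consider $W$-invariant subdivisions of $\Sigma$.

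If $W\supset\bZ_3$, let $E=\frac1d(1,1,1)$ be the primitive diagonal vector. A maximal cone containing $E$ in its interior is {\em central}. The sum of the coordinates maps $N$ onto some $\frac1r\bZ$, and we call $r$ times this sum the {\em level}. By summing a vector of level $1$ over $\bZ_3$, we see that $E$ has level at most $3$. In particular $r\le d$.

For a transposition $\sigma\in W$, write $x'=\sigma x$ and $\bar x=(x+x')/2$. The fixed cone $\Sigma^\sigma$ is called a {\em symmetry cone} if $W=S_2$. If $W=S_3$, we use this name for each of the two halves into which $E$ divides $\Sigma^\sigma$. An edge $\langle x,x'\rangle$ is called a {\em crossing edge}.

We consider the following conditions on a fan. In (ii) and (iii), $\Pi$ is a symmetry cone, and $y,\rho\in N$ are arbitrary vectors with $\bar y,\rho\in\Pi\setminus\{0\}$.
\begin{enumerate}
\item[(i)] If $W=\bZ_3$, no ray has the form $E+b$ with $0\ne b\in N\cap\Sigma$.
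\item[(ii)] No ray has the form $2\bar y+\rho$.
\item[(iii)] No crossing edge $\langle x,x'\rangle$, other than a side of a central cone, has $\bar x=\bar y+\rho$.
\end{enumerate}
They will guarantee that a node created by the MMP is not touched afterwards.

\begin{proof}[Proof of Proposition~\ref{mono}]
{\em Step 1}. We reach a terminal simplicial fan satisfying (i)--(iii) by regular reductions.

If $W\supset\bZ_3$ and $d\ge3$, we first extract $E$, which has age $3/d$. All later rays have log discrepancy at most $1$ on this model, and this gives (i). If $W\supset\bZ_3$ and $d\le2$, all rays will have age at most $1$, hence level at most $2$. This gives (i) and (ii). For $W=1$ and $W=\bZ_3$ we now apply Lemma~\ref{term} to the toric variety, equivariantly for $W$.

Let $W=S_2$, or $W=S_3$ with $d\ge3$. We work in the $\sigma$-invariant cone $\langle e_1,e_2,\epsilon\rangle$, where $\epsilon=e_3$ or $E$ respectively, and simultaneously in its conjugates. If $e_1+e_2$ is not primitive, we extract its ray. Suppose that it is primitive. For $v=(a,b,0)\in N$, the vector $v+v'$ shows that $a+b\in\bZ$. So $\langle e_1,e_2\rangle$ is of type $A_{n-1}$ with $n$ odd, and we resolve it by Theorem~\ref{BKR}. The middle edge $\langle x_0,x_0'\rangle$ has $x_0+x_0'=e_1+e_2$.

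Next we extract, one by one, the Hilbert basis elements of each symmetry cone which is a union of edges. In a cone $\langle x_0,x_0',\rho\rangle$ we proceed from $\rho=\epsilon$ as follows. The next Hilbert basis element is $(x_0+x_0'+q\rho)/k$ with $0\le q<k$. If $q=k-1$, the cone is terminal and we stop. Otherwise this element has log discrepancy at most $1$, and we extract it and repeat. Finally we apply Lemma~\ref{term}, which does not change the cones whose relative interiors meet the symmetry cones. All rays in a symmetry cone belong to its Hilbert basis, so (ii) holds. The only crossing edges lie on the boundary of $\Sigma$. They satisfy (iii) because $x_0+x_0'$ is primitive.

Let $W=S_3$ and $d\le2$. Apply Theorem~\ref{BKR} to $A\cap SL(V)$. Run the equivariant MMP for the toric divisor whose coefficients are the values of the convex function $\psi(t)=\sum_{i<j}|t_i-t_j|$. This divisor is movable, so the steps are disjoint unions of Atiyah flops. A crossing edge which is neither on the boundary nor a side of the central cone gives a relation $x+x'=\rho_1+\rho_2$, with $\rho_1,\rho_2$ in one symmetry cone. The degree of our divisor on it is $\psi(\rho_1)+\psi(\rho_2)-2\psi(x)<0$. Hence no such edge remains. Now apply Lemma~\ref{term}. It creates no crossing edge, since conjugate valuations in its proof have disjoint centers. So (iii) holds.

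\medskip
{\em Step 2}. We run the $W$-equivariant MMP over $V/A$. Call a node {\em stable} if its cone is preserved by a transposition and the linear form $j$ equal to $1$ on its rays is positive on $\Sigma\setminus\{0\}$. The form $j$ is integral on $N$. We prove by induction that (i)--(iii) persist, that all nodes are stable, and that each step gives a reduction. No rays are created, so (i) and (ii) persist.

Let $Y^-\to Z\leftarrow Y^+$ be a step. Let $\tau$ be a maximal cone of $Z$ which is subdivided in $Y^-$, and let $\mathcal R$ be the set of rays of $Y^-$ in $\tau$. No node of $Y^-$ lies in $\tau$, because relative ampleness of $-K$ would give $j<1$ on another ray. If a side $\langle a,b\rangle$ of $\tau$ is subdivided, it is subdivided only at $a+b$, since transversally we have a $K$-negative contraction of a smooth surface.

Let $\Lambda$ be the span of the differences of $W$-conjugate elements of $\mathcal R$. The invariant relative Picard number is $1$. So every function on $\mathcal R$ which takes equal values on conjugate rays is, uniquely, the sum of a constant and a linear form vanishing on $\Lambda$. Therefore
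\begin{equation}\label{orbits}
\mathcal R\text{ meets exactly }4-\dim\Lambda\text{ orbits of }W.
\end{equation}
If $|\mathcal R|=4$, the step is linear over $\tau$. There are three cases.

(a) {\em $\tau$ is central.} By Theorem~\ref{Mori}, a terminal central cone is smooth or of type $\frac12(1,1,1)$. If $E\in\mathcal R$, then $E$ is contracted and $|\mathcal R|=4$. Otherwise both $Y^\pm$ have central cones, and the log discrepancy of $E$ increases, necessarily from $3/2$ to $3$. So the central cone of $Y^+$ is a smooth cone $\langle y_1,y_2,y_3\rangle$. The rays of the central cone of $Y^-$ are the cyclic permutations of some $\sum c_iy_i$ with $\sum c_i=2$, and they span a sublattice of index $2$. This forces them to be the $y_i+y_j$. They are contracted, and we have case (c) of Proposition~\ref{axes}. In both situations the new edges are sides of the central cone, so (iii) persists.

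(b) {\em $\tau$ is not central and is preserved by a transposition $\sigma$.} Its interior meets only one symmetry cone $\Pi$, and conjugate rays in $\tau$ are exchanged by $\sigma$. So $\mathcal R$ meets three orbits. Some ray is fixed, for otherwise $Y^-$ would have a node in $\tau$.

If $\mathcal R=\{\rho_1,\rho_2,x,x'\}$, the step is linear. If it creates the edge $\langle x,x'\rangle$, then $x+x'=a\rho_1+b\rho_2$ with integers $a,b\ge0$ and $a+b<2$. So $x+x'$ is a ray, and (iii) for the new edge follows from (ii).

Let $\mathcal R=\{\rho,x,x',y,y'\}$. The last four rays are not coplanar, and there is an invariant linear form $j$ equal to $1$ on them. They span a cone of $Y^-$ if $j(\rho)<1$, and a cone of $Y^+$ if $j(\rho)>1$. Hence $j(\rho)>1$, and they span a node of $Y^+$. We may assume that $x-y=x'-y'$, and we call this vector $\rho_*$. Then $2\bar y$ and $\rho_*$ form a basis of $N^\sigma$.

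Suppose that this node is not stable. After exchanging $x$ and $y$ if necessary, we have $\rho_*\in\Sigma$. If $\rho_*\notin\Pi$, then $W=S_3$ and $E=2a\bar x+b\rho_*$ with integers $a\ge1$, $b\ge0$. This has level at least $4$, which is impossible. So $\rho_*\in\Pi$. Write $\rho=2a\bar y+c\rho_*$, where $a=j(\rho)/2\ge1$. By (ii) we have $c\le0$. Then $\langle x,x'\rangle$ is a side of $\tau$ and an edge of $Y^-$, with $\bar x=\bar y+\rho_*$. By (iii) it is a side of the central cone. That cone then contains $\rho_*$, whose level is smaller than that of its rays. This contradicts terminality.

Thus the node is stable. Its two crossing edges satisfy (iii), because $j$ equals $1$ on their midpoints.

Denote the Cox coordinates by the same letters as the rays, and divide by the subtorus given by the relation $x+y'=x'+y$. The invariants are generated by $\xi_1=xx'$, $\xi_2=yy'$, $\xi_3=xy$, $\xi_4=x'y'$ and $\rho$, with the equation $\xi_1\xi_2=\xi_3\xi_4$. The remaining $\Gm$ acts with weight $-1$ on $\rho$ and with weight $e=j(\rho)>1$ on the equation. So $\nu=2e-1>e$. Unless $\rho$ lies on a side of $\tau$, no weight is zero, and the step is locally an isomorphism outside one point of $Z$. Then Proposition~\ref{hyper} and Lemma~\ref{formal} apply.

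(c) {\em $\tau$ has trivial stabilizer.} We claim that $|\mathcal R|=4$. If $W\ne\bZ_3$, then $\tau$ lies in a closed chamber of $W$, and the claim follows from \eqref{orbits}. Let $W=\langle\gamma\rangle\cong\bZ_3$, and suppose that $|\mathcal R|>4$. The cone $\tau$ contains no whole orbit of rays except possibly $E$. By \eqref{orbits}, $\mathcal R$ contains at least two pairs $\{v,\gamma v\}$, and the differences of the pairs are linearly dependent. So $F=\tau\cap\gamma^{-1}\tau=\langle a,b\rangle$ and $\gamma F$ are sides of $\tau$.

If they have a common ray, it is $E$, and $F$ must be subdivided. This contradicts (i). Otherwise they are opposite sides of a node. Indeed, if $F$ is subdivided, then $\tau$ is a non-simplicial cone of $Y^+$. If it is not, then $\dim\Lambda=1$, and we use the form $j$ as in (b). The relation of the node gives $a-b=\pm\gamma(a-b)$. Thus $a-b$ is a multiple of $E$, again contradicting (i).

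It remains to treat a step which contracts divisors to curves and is not everywhere linear. A cone of $Y^+$ over which it is linear is smooth. Otherwise the log discrepancy $1+1/k$ of the point $\frac1k(a,k-a,1)$ would drop to at most $1$ on $Y^-$. So Proposition~\ref{axes} applies. This completes the induction. All the reductions are regular unless a node is created, and nodes persist.

\medskip
{\em Step 3}. Let $Y_A$ be the outcome and $Y_1=Y_A/W$. The quotient map is \'etale in codimension $1$, because $G$ is small and the stabilizer of a ray $v$ acts faithfully on $N/\bZ v$. So $Y_1$ is $\bQ$-factorial and $K_{Y_1}$ is nef.

We check that $Y_1$ is canonical. Only the $v_g$ with $g\notin A$ of age less than $1$ need attention. Such a $g$ maps to a transposition and has type $(a+\frac12,a,c)$, with $(a,c)\ne(0,0)$ since $G$ is small. The valuation $v_g$ agrees with $(a,a,c)$ on monomials. Hence its log discrepancy on $Y_1$ is $\frac12+\frac12\alpha$, where $\alpha\ge1$ is the value at $(2a,2a,2c)\in N$ of the log discrepancy function of $Y_A$.

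At a node, $\sigma$ exchanges $\xi_3$ and $\xi_4$ after rescaling. It fixes no divisor, so it changes the signs of $\xi_1$ and $\xi_2$. The quotient is the terminal point
\begin{equation}\label{cA2}
\{xy+z^2+w^2=0\}/\tfrac12(1,1,1,0).
\end{equation}
Therefore $G$ is good.
\end{proof}

\begin{Expl}\label{ex}
Let $G$ be generated by the diagonal element of type $\frac13(1,0,1)$ and $\sigma:(u_1,u_2,u_3)\mapsto(u_2,u_1,-u_3)$. It is small and has order $18$. The non-trivial classes of age at most $1$ are those of $x=\frac13(2,1,0)$, $y=\frac13(1,0,1)$ and $\sigma$. Let $Y_A$ have the cones
\[
\langle e_1,x,y\rangle,\quad\langle e_2,x',y'\rangle,\quad\langle x,y,y',x'\rangle,\quad\langle y,y',e_3\rangle.
\]
The third is a node and the others are smooth. The forms $t_1+t_2+2t_3$ and $2t_1+2t_2+t_3$ show that $K$ is nef. By Step 3, $v_\sigma$ has log discrepancy $1$ on $Y_A/\sigma$, and its extraction is a minimal model $Y$ with a point \eqref{cA2}. All divisors of log discrepancy at most $1$ appear on $Y$, so $Y$ is also a maximal $\bQ$-factorial terminalization. The skyscraper sheaf at the singular point of $\tilde Y$ has self-extensions in infinitely many degrees. No object of $D([V/G])$ has this property.
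\end{Expl}

\section{reducible groups}

\begin{Prop}\label{red}
A small subgroup of $GL(2,\bC)\times GL(1,\bC)$ is good.
\end{Prop}

\begin{proof}
By Proposition~\ref{mono}, we may assume that the image $\bar G$ in $PGL(2,\bC)$ is tetrahedral, octahedral or icosahedral.

{\em Step 1}. The commutator subgroup of $G$ contains $\operatorname{diag}(-1,-1,1)$. So the blow-up of the $u_3$-axis gives a linear step $[V/G]\dashrightarrow\tilde X_1$ which does not increase $K$. The morphism $X_1\to\bP^1/\bar G$ has three multiple fibers, of multiplicities at most $5$. Together with the exceptional divisor and $\{u_3=0\}$, they form a toroidal boundary without self-intersection. Lemma~\ref{term} and the toroidal MMP over $X_1$ give a regular reduction to $\tilde Y_0$, where $Y_0$ is a minimal model of $X_1$.

For a boundary component $D_v$ of $Y_0$, with valuation $v$, put $\eta_v=(v(\ell),v(u_3))\in\bR_{\ge0}^2$, where $\ell$ is a general linear form in $u_1,u_2$. The multiplicity of $D_v$ in a fiber is at most $5$, because $v$ has log discrepancy at most $1$ on $X_1$. If $x\ne y$ have multiplicity $1$ in the same fiber, then
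\begin{equation}\label{convex}
\eta_x-\eta_y\notin\pm\bR_{\ge0}^2.
\end{equation}
Indeed, otherwise $x-y$, say, is a non-zero vector of the cone of $X_1$ which belongs to this fiber. But nefness gives a linear form on this cone which is $1$ at $x$ and at least $1$ at all the rays.

{\em Step 2}. The variety $Y_0$ has an action of a $2$-dimensional torus. By \cite[\S4.4]{ADHL}, its Cox ring has one generator for each $D_v$ and one relation $f=M_1+M_2+M_3$. The $M_i$ are the monomials defining the three special fibers. If $L$ is the class of a fiber, then $K=L-\sum D_v$.

We vary the character $K+sL+\varepsilon H$, where $H$ is a general ample class, $s$ decreases from a large value to $s_0$, and $0<\varepsilon\ll s_0\ll1$. The ambient toric quotient crosses walls one at a time. Let $\lambda_v$ be the weights at one of them, and $e>0$ the weight of $L$. The character has weight zero there, so $K$ has negative weight, i.e., $\nu>e$. Thus the hypersurfaces run through an MMP of $\bQ$-factorial terminal varieties, which ends with a minimal model $Y$. The divisors of $u_3$ and of a general member of the pencil give
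\begin{equation}\label{rel}
\sum_v\lambda_v\eta_v+(e/|\bar G|,0)=0.
\end{equation}

In a toric chart $[\bA^5/\Gamma]$ of the wall, each $M_i$ contains a variable of positive weight. Some variable has negative weight, since the step is birational. So at most one weight is zero, and no divisor is created. The quotient stacks of $\{f=0\}$ therefore have no branch divisors, and they are the canonical covering stacks $\tilde Y^\pm$. Proposition~\ref{hyper} gives a reduction at each step.

The singular locus of $\{f=0\}$ is a union of coordinate subspaces. A sum of three monomials in disjoint sets of variables which has an isolated singularity is $xy+z^a+w^b$ if there are four variables, and $x_1x_2+z_1z_2+w^b$ if there are five. The first statement proves (4) for $Y$.

{\em Step 3}. We claim that $\tilde Y^+$ is singular if $\{f=0\}$ has a non-isolated singularity in one of the charts $\bA^5$. Suppose not. Then the singular locus contains the axis of a coordinate $t$, but no axis of negative weight. It contains no coordinate plane, since $\tilde Y^-$ has isolated singularities. Hence $f|_{t=1}=xy+z^a+w^b$ with $a,b\ge2$.

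If $t$ occurs in the first monomial, then $x$ or $y$ has negative weight and its axis is singular. So it does not occur there, and $\lambda_x+\lambda_y=e$. By \eqref{convex} there is a linear form, positive on $\bR_{\ge0}^2\setminus\{0\}$, with equal values at $\eta_x$ and $\eta_y$. Applying it to \eqref{rel}, we find that $z$ or $w$, say $z$, has negative weight. Its monomial must then contain $t$. It is $z^at$, because the $z$-axis is not singular. Thus
\[
\lambda_t=e+a|\lambda_z|>e>0.
\]
The $t$-axis gives a terminal point of $Y^-$, and its stabilizer contains $\mu_{\lambda_t}$, which does not preserve $f$. By Theorem~\ref{Mori}, this point has type $cAx/4$, with $\lambda_t=4$ and $e=2$. Then $a=2$, and $b\lambda_w=e$ gives $b=2$. So the canonical cover is a node, a contradiction.

The claim shows that $\tilde Y^+$ is singular whenever $\tilde Y^-$ is. Hence, if $\tilde Y$ is smooth, all the models are smooth and all the walls have only isolated singularities. The second part of Proposition~\ref{hyper} then applies to every step.
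\end{proof}

\section{primitive groups}

\begin{Prop}\label{prim}
A small primitive group is good.
\end{Prop}

\begin{proof}
The image $\bar G\subset PGL(3,\bC)$ is $A_5$, $PSL(2,7)$, $A_6$, or a Hessian group of order $36$, $72$ or $216$. Let $\mu_d$ be the group of scalars in $G$. In the Hessian cases $3\mid d$. In the other cases $G=H\mu_d$, where $H=[G,G]$, and $H\times\{\pm1\}$ is the reflection group $G_{23}$, $G_{24}$ or $G_{27}$. Then $d$ is odd, and $3\mid d$ for $A_6$. If $d=1$ we use Theorem~\ref{BKR}, so let $d\ge3$.

The extraction of the scalar of age $3/d$ is a linear step to $\tilde X'=[\cO_{\bP^2}(-d)/\bar G]$. Let $E$ be its exceptional divisor. Then $K_{X'}\equiv(3/d-1)E$ is nef, and we are done if $X'$ is canonical.

Consider an element fixing a point of $\bP^2$. Write its type as $(\alpha,\beta,\theta)$, where $\theta$ belongs to the fiber direction. Up to scalars, a non-trivial element of $\bar G$ has eigenvalues $(1,1,-1)$, or $(1,\zeta,\zeta^{-1})$ with $\zeta$ of order $3$, $4$ or $5$, or $(\zeta,\zeta^2,\zeta^4)$ with $\zeta$ of order $7$. The group of order $216$ also has $(1,1,\omega)$ and $(1,-1,\omega)$, with $\omega$ of order $3$. Leave aside these last two kinds and the orders $5$ and $7$. Then $\alpha+\beta<1$ occurs only for $(0,\frac12)$ and $(\frac14,\frac12)$. Since there are no reflections, $\theta=\frac12$ in the first case and $\theta\ge\frac14$ in the second, so the age is at least $1$. This settles the orders $36$ and $72$.

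\medskip
{\em Case 1: $\bar G$ is simple}. Put $q=7$ for $PSL(2,7)$ and $q=5$ otherwise. Write $V/H=\{u^2=\delta(f_1,f_2,f_3)\}$, with $\deg f_i=d_i$ increasing. The points where an element of order $q$ has $\alpha+\beta\ne1$ form one orbit of $d_1d_2=|\bar G|/q$ points, the transversal intersection $f_1=f_2=0$. In the coordinates given by $f_1$, $f_2$ and $E$, the corresponding point of $X'$ has type $\frac1q(d_1,d_2,-d)$.

The table lists the cases where this point is not canonical, with the element $(a_1,a_2,a_3)$ of least age $a$. In each row $d$ runs through the admissible values in one class modulo $q$. We put $c_1=d_2(1-a)/a_2$ and $c_2=d_1(1-a)/a_1$.
\[
\begin{array}{c|c|l|c|c|c}
\bar G&(d_1,d_2)&\quad d&q(a_1,a_2,a_3)&c_1&c_2\\\hline
A_5&(2,6)&5,15,\dots&(2,1,0)&12&2\\
&&9,19,\dots&(2,1,1)&6&1\\\hline
PSL(2,7)&(4,6)&7,21,\dots&(3,1,0)&18&4\\
&&15,29,\dots&(3,1,1)&12&8/3\\
&&9,23,\dots&(3,1,2)&6&4/3\\
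&&5,19,\dots&(2,3,1)&2&2\\\hline
A_6&(6,12)&15,45,\dots&(1,2,0)&12&12\\
&&9,39,\dots&(1,2,1)&6&6
\end{array}
\]
Extract this valuation by a linear step $h:Y_1\to X'$, with exceptional divisor $F$. Then $Y_1$ is canonical. Indeed, if $a_3\ne0$ there is no other non-trivial element of age less than $1$, and if $a_3=0$ only a curve of $A_1$ or $A_2$ points remains.

The variety $Y_1$ is finite over a toric modification of $\operatorname{Spec}\bC[f_1,f_2,f_3]/\mu_d$, and $K_{Y_1}\equiv(3/d-1)h^*E-(1-a)F$ is a pull-back from it. This divisor is ample over $X'$. So it suffices to test nefness on the curves $C_i=E\cap\{f_i=0\}$ in $Y_1$. We have $K\cdot C_3\ge0$. From $-h^*E\cdot C_1=d/(qd_2)$ and $F\cdot C_1=1/(qa_2)$, and the symmetric formulas, we get
\[
K\cdot C_1=\frac{d-3-c_1}{qd_2},\qquad K\cdot C_2=\frac{d-3-c_2}{qd_1}.
\]
Thus $K$ is nef unless $(\bar G,d)=(A_5,5)$ or $(PSL(2,7),7)$.

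In these two cases $K\cdot C_1<0$ and $K\cdot C_2=0$, and we flip $C_1$. In toric homogeneous coordinates $T_1,T_2,T_3,U,T_E,T_F$, the equation of $Y_1$ is
\[
U^2=\delta(T_1T_F^{a_1},T_2T_F^{1/q},T_3).
\]
The wall of the flip is given by $T_2=1$ and the weights $(6,2,3,-1,-2)$ on $(T_F,T_3,U,T_E,T_1)$. The polynomial $\delta$ contains $f_2^q$, so the equation has a linear term in $T_F$, and the flip is a linear step. The flipped variety contracts $E$, and with it $C_2$, onto the model $Y_F$ whose only exceptional divisor over $X$ is $F$. As $K\cdot C_2=0$, its canonical divisor is the pull-back of $K_{Y_F}\equiv-(1-a)F$, which is ample.

\medskip
{\em Case 2: $|\bar G|=216$}. The elements $(1,1,\omega)$ fix twelve lines, whose union we denote by $w=0$. It has one orbit of quadruple points, with stabilizer $SL(2,3)$, and one orbit of double points, with stabilizer $G(3,1,2)$. Along the lines we have the type $(\frac13,0,\theta_0)$, where $\theta_0=\frac13$ or $\frac23$. Its square has age at least $1$.

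The other pairs with $\alpha+\beta<1$ are $(\frac13,\frac13)$, $(\frac12,\frac13)$, $(\frac23,\frac16)$ and $(\frac12,\frac16)$. The first occurs at the double points and has $\theta\equiv2\theta_0\not\equiv0$. The others have $\theta\ne0$, because no power is a reflection. The last occurs at the quadruple points. Its cube is a commutator in $SL(2,3)$, so $3\theta\in\bZ$. All four therefore have age at least $1$. Hence we may assume that $\theta_0=\frac13$, and then $F=\frac13(1,0,1)$ is the only divisor of log discrepancy less than $1$ over $X'$.

The fibers of $\cO(-d)$ over the quadruple points are fixed by $\frac12(1,1,0)$, and we blow them up. Those over the double points are fixed by $\frac13(1,2,0)$, and we resolve them by Theorem~\ref{BKR}. These crepant steps separate the twelve lines. So we can extract $F$ by a linear step. The result is canonical, with $K\equiv-\frac13F\equiv E$ over $X'$.

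The $K$-negative curves over $X'$ are the two exceptional curves in $E$, and we flip both. Over a quadruple point, the relation of Section 7 is $T_FT_1^3+T_2^3+T_3^2$, and $T_1\ne0$ along $E$. So that flip is linear. Over a double point the local group is that of Example~\ref{ex}, with $E=e_3$. That flip is the one with five rays in case (b) of Section 6, with $\rho=e_3$. It gives a reduction and creates a point \eqref{cA2} outside $E$.

On the resulting variety $Y_2$, the divisor $E$ is finite over $X'$, so $K\equiv E$ is nef over $X'$. Thus $Y_2$ is crepant over the model $Y_{E,F}$ which extracts only $F$ from $X'$, and is isomorphic to it near $E$.

The group $G$ contains $H=G_{25}\cap SL(V)$, and $G/H$ acts diagonally on $V/H=\{w^3=\delta(f_1,f_2,f_3)\}$. Here the $f_i$ are the basic invariants of $G_{25}$, of degrees $6,9,12$. On $(f_1,f_2,f_3,w)$, the valuations $E$ and $F$ have weights $\frac1d(6,9,12,12)$ and $\frac13E+(0,0,0,\frac13)$. So $Y_{E,F}$ has the homogeneous equation $T_Fw^3=\delta$, and $E$ lies in the chart $w\ne0$. Eliminating $T_F$, we see that this chart is a toric weighted blow-up with exceptional divisor $E$.

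The two extremal contractions of $Y_{E,F}$ over $X$ are those of $F$ and of $E$. If $K_{Y_2}$ is not nef, it is therefore negative on $E$, and we contract $E$ by a linear step. After this, $K$ is the pull-back of the ample divisor $(\frac1d-\frac23)F$ on the model which extracts only $F$ from $X$.
\end{proof}

\section{proof of Theorem~\ref{main}}

{\em Step 1}.

A finite subgroup of $GL(3,\bC)$ is reducible, monomial or primitive. By Propositions~\ref{refl}, \ref{mono}, \ref{red} and \ref{prim}, there is a reduction from $[V/G]$ to $\tilde Y$ for some minimal model $Y$ satisfying (4), and it is regular if $Y$ has only quotient singularities. By Theorem~\ref{flop} and Lemma~\ref{formal}, the same is true for every minimal model. We let $\cD$ be the last component. This proves (2), (3) and (4).

\vskip 1pc

{\em Step 2}.

All centers are projective over $X$. Those of dimension $2$ arise only when roots are removed, and they are resolutions of prime divisors over $X$.

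If such a divisor is exceptional, it is covered by rational curves contracted in $X$. The surface MMP over $X$ then ends with $\bP^2$ or a $\bP^1$-bundle over a curve. By \cite{Orlov}, we can replace this center by curves and points.

Otherwise the divisor is the image of some $V_j$. Its root, of order $|I_j|$, is removed exactly once, and this gives $|I_j|-1$ centers. Each is a resolution of $V_j/G_j$, so we can replace it by the minimal resolution and points.

\vskip 1pc

{\em Step 3}.

Let $Z$ be one of the curves. Algebraic $K$-theory is additive for SOD's. By homotopy invariance, $K_0([V/G])$ is the representation ring $R(G)$, and $K_1([V/G])=R(G)\otimes\bC^*$. So $\operatorname{Pic}(Z)$ is finitely generated, and $Z$ is rational. Moreover $\cO(Z)^*$ is a direct summand of the divisible group $K_1(Z)$, so $Z$ has no non-constant units. Hence $Z$ is $\bA^1$ or $\bP^1$, and we replace $\bP^1$ by two points. This proves (1). \qed

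\end{document}
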